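\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IP}{\mathbf P}
\newcommand{\IF}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{subsct}[theorem]{}

\begin{document}

\title[Singular leaves through regular points]
{Singular leaves through regular points of plane foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H50 (primary), 14G17, 13N15, 32S65 (secondary)}
\keywords{Foliations, plane curves, positive characteristic}

\begin{abstract}
Let $C$ be a reduced plane curve of degree $d$ in characteristic $p>0$,
invariant under a foliation $\cF$.  We prove that every singular point of
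$C$ is a singular point of $\cF$ if $p>d^2-3d+3$.  This bound is attained
whenever $d^2-3d+3$ is prime, and it is asymptotically sharp as $p$ runs
through all the primes.  Thus we answer a question of Fassarella, Mendson,
dos Santos, and Touzet.  We also classify the exceptions with
$p>d^2-4d+7$.  Finally, we prove that Carnicer's bound on $d$ holds if
$p>d^2-3d+3$, and that it can fail when $p$ is about $d^2/4$.
\end{abstract}
\maketitle

\section{Introduction}

In 1967, Seidenberg \cite{Se} proved that, in characteristic $0$, a vector
field on a variety is tangent to the singular locus.  In particular, a
curve invariant under a foliation can be singular only where the foliation
is.

This fact underlies the work on Poincar\'e's problem of bounding the degree
$d$ of a curve $C$ invariant under a plane foliation $\cF$ of degree $m$.
Over $\mathbb C$, Cerveau and Lins Neto \cite{CLN} obtained $d\le m+2$ when
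$C$ is nodal.  Carnicer \cite{C} obtained the same bound for any $C$,
provided the singularities of $\cF$ on $C$ are nondicritical; see also
\cite{B}.  Such a hypothesis on $\cF$ controls $C$ only because $C$ has no
singularities elsewhere.

In characteristic $p>0$, Seidenberg's theorem fails; see Lipman's example
in \cite{L}, p.~892.  For instance, if $p$ is odd, then the cusp $y^2=x^p$
is invariant under $\partial/\partial x$.  Let's say that a singular point
of a curve is \emph{mobile} if some vector field tangent to the curve does
not vanish there.  Recently, Fassarella, Mendson, dos Santos, and Touzet
\cite{FMST}, Thm.~3.10, gave a sufficient condition for the singularities
of a reduced invariant plane curve to be singularities of the foliation.
They then asked for the sharp bound.

Here we find that bound.  Let $C$ be a reduced plane curve of degree $d$
with a mobile singularity.  Our Theorem 3.1 asserts that
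$$p\le d^2-3d+3.\eqno(1.1)$$
It rests on a local inequality, Proposition 2.4, which we obtain by
comparing the K\"ahler differentials of $C$ with its dualizing module.
That inequality is akin to Tate's theorem \cite{T} that the genus of a
function field drops by a multiple of $(p-1)/2$ under extension of the
constants.  The extreme case of Tate's theorem was studied by St\"ohr
\cite{St}.

Whenever $d^2-3d+3$ is prime, (1.1) is attained by the Hurwitz curve
$$x^{d-1}y+y^{d-1}z+z^{d-1}x=0.\eqno(1.2)$$
This curve is well known to be singular exactly when $p$ divides
$d^2-3d+3$; see \cite{AKT}, for example.  We show that its singularity is
mobile.  Similarly, if $p=d^2-3d+1$, then there is a mobile singularity on
the curve
$$x^{d-2}yz+xy^{d-1}+z^d=0.\eqno(1.3)$$
Our Theorem 4.3 asserts that, up to a change of coordinates, there are no
other examples with $d\ge4$ and $p>d^2-4d+7$.  Its proof uses the upper
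bound of du Plessis and Wall \cite{PW} on the Tjurina number.

It is unknown whether $d^2-3d+3$ is prime infinitely often.  However, (1.1)
is nearly attained in every characteristic.  Let $\nu(p)$ be the least
degree of a plane curve with a mobile singularity.  Our Corollary 3.3
asserts that
$$\sqrt{p-3/4}+3/2\le\nu(p)\le\sqrt p+2\sqrt[4]p+2.\eqno(1.4)$$
We do not determine $\nu(p)$ exactly for every $p$.  Nothing changes if the
foliation is required not to be $p$-closed; see Proposition 2.2.

Finally, we return to Poincar\'e's problem.  Our Theorem 5.2 asserts that
Carnicer's bound holds if $p>d^2-3d+3$.  Our Proposition 5.3 shows that it
fails if $d\ge8$ is even and $p=(d^2-6d+12)/4$.  The exact threshold for
Carnicer's bound is left open.

Section 2 contains the local theory.  Section 3 proves (1.1) and (1.4).
Section 4 classifies the curves near the bound.  Section 5 treats
Carnicer's bound.

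\section{Mobile singularities}

\begin{subsct} \emph{Curves and foliations.}
Fix an algebraically closed field $k$ of characteristic $p>0$.  All curves
are reduced.  Let $C$ be a curve on a smooth surface $X$, let $P\in C$ be a
closed point, and $f$ a local equation.  A derivation $D$ of $\cO_{X,P}$
over $k$ is \emph{tangent} to $C$ if $Df\in(f)$.  Call $P$ a \emph{mobile
singularity} if $C$ is singular at $P$ and some such $D$ does not vanish at
$P$.  Call the quotient of $\widehat\cO_{X,P}$ by $f$ and its partial
derivatives the \emph{Tjurina algebra} of $C$ at $P$.

A \emph{foliation} $\cF$ of $X$ is given locally by vector fields with
isolated zeros, which agree up to units.  These zeros are its
\emph{singular points}; the other points are \emph{regular}.  A curve is
\emph{invariant} if the vector fields are tangent to it.  The foliation is
\emph{$p$-closed} if each of the fields $D$ is proportional to $D^p$.  A
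foliation of $\IP^2$ has \emph{degree} $m$ if it is given by a section of
$T_{\IP^2}(m-1)$ with isolated zeros.
\end{subsct}

\begin{proposition}
Let $C\subset\IP^2$ be a curve, and $P$ a singular point.  Then $P$ is
mobile if and only if $C$ is invariant under a foliation regular at $P$.
If so, then the foliation may be chosen not to be $p$-closed.
\end{proposition}

\begin{proof}
The condition is plainly sufficient.  Conversely, assume $P$ is mobile.
Choose an affine chart that contains $P$ and meets every component of $C$.
Say $C:f=0$ there.  Clearing denominators, we get a polynomial vector field
$D$ with $D(P)\ne0$ and $Df\in fk[x,y]$.  The field
$f_y\partial_x-f_x\partial_y$ kills $f$ and vanishes at $P$, but it
vanishes along no component of $C$.  Adding a general scalar multiple of it
to $D$, we may assume $D$ vanishes along no component of $C$.

Fix a point $Q$ of the chart off $C$, and $\lambda\in k\setminus\IF_p$.
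Since $f(Q)\ne0$, there is a polynomial field $W$ such that $D+fW$ vanishes
at $Q$, and its linear part there has eigenvalues $1$ and $\lambda$.  The
greatest common divisor of the coefficients of $D+fW$ is prime to $f$, and
vanishes at neither $P$ nor $Q$.  Dividing by it, we obtain a foliation
that is regular at $P$ and leaves $C$ invariant.

Suppose $(D+fW)^p=a(D+fW)$.  Then $a$ is regular at the isolated zero $Q$.
Comparing linear parts, we get $a(Q)=1$ and $\lambda^p=\lambda$, a
contradiction.
\end{proof}

\begin{lemma}
Let $R$ be a power series ring in two variables over $k$, and $D$ a
derivation not vanishing at the origin.  Then $R$ has coordinates $x,y$
with this property: every $f\in R$ with $Df\in(f)$ lies in the ideal
generated by $f(0,y)$ and $x^p$.
\end{lemma}

\begin{proof}
We use a standard normal form; compare \cite{Ss}.  Choose coordinates $x,t$
such that $Dx$ is a unit.  Dividing $D$ by it, we may assume $Dx=1$.  Set
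$$y:=\sum_{i=0}^{p-1}(-x)^iD^it/i!.$$
Then $y\equiv t\bmod x$; so $x,y$ are coordinates.  The sum for $Dy$
telescopes to $(-x)^{p-1}D^pt/(p-1)!$.  Hence
$D\equiv\partial_x\bmod x^{p-1}$.

Say $Df=af$.  Write $f=\sum f_ix^i$ and $a=\sum a_ix^i$ with
$f_i,a_i\in k[[y]]$.  Then
$$(i+1)f_{i+1}=a_0f_i+\dots+a_if_0\quad\text{for }0\le i\le p-2.$$
By induction, $f_0$ divides $f_1,\dots,f_{p-1}$.  Thus $f\in(f_0,x^p)$.
\end{proof}

\begin{proposition}
Let $P$ be a mobile singularity of a curve $C$ on a smooth surface.  Let
$e$ be its multiplicity, $r$ its number of branches, and $\delta$ the
colength of $\cO_{C,P}$ in its normalization.

$(1)$ Any two branches at $P$ meet with multiplicity at least $p$.

$(2)$ The Tjurina algebra at $P$ has $k[x]/(x^p)$ as a quotient.

$(3)$ If $e<p$, then $2\delta-r+1\ge(e-1)(p-1)$.
\end{proposition}

\begin{proof}
Let $f$ be a local equation, and $D$ a tangent derivation not vanishing at
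$P$.  Pass to the completion, and take $x,y$ as in Lemma 2.3.

Say $f=gh$ with $g$ irreducible.  Then $g$ divides $hDg$.  Since $f$ is
reduced, $g$ divides $Dg$.  So $g\in(y,x^p)$ by Lemma 2.3.  This ideal has
colength $p$, and it contains the equation of every branch.  Thus (1)
holds.

The order of $f(0,y)$ is at least $e$.  So $f\in(y^e,x^p)$.  Since both
derivatives of $x^p$ vanish,
$$f,\ f_x,\ f_y\in(y^{e-1},x^p).\eqno(2.4.1)$$
As $e\ge2$, Assertion (2) follows.

Suppose $e<p$.  Then the order of $f(0,y)$ is exactly $e$; otherwise, $f$
would lie in $(y^{e+1},x^p)$, and so have multiplicity greater than $e$.
Therefore, the orders of $x$ on the $r$ branches add up to $e$.  Each is
prime to $p$.  So the orders of $dx$ add up to $e-r$.  In particular, $dx$
is nonzero on each branch.  So is $f_y$, because $f_x\,dx+f_y\,dy=0$ on $C$
and the singularity is isolated.

The form $dx/f_y$ generates the dualizing module of $C$ at $P$.  So the
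orders of its poles on the branches add up to $2\delta$; see \cite{Sr},
Ch.~IV, \S3.  The orders of $f_y$ add up to the colength of $(f,f_y)$,
which is at least $(e-1)p$ by (2.4.1).  Hence
$$2\delta\ge(e-1)p-(e-r).$$
Thus (3) holds.
\end{proof}

\section{The bound on the characteristic}

\begin{theorem}
Let $C\subset\IP^2$ be a curve of degree $d$.  If $C$ has a mobile
singularity, then $p\le d^2-3d+3$.  In other words, if $p>d^2-3d+3$, then
every foliation leaving $C$ invariant is singular at every singular point
of $C$.
\end{theorem}

\begin{proof}
Let $P$ be a mobile singularity.  First suppose $P$ lies on two components,
of degrees $a$ and $b$.  Then Proposition 2.4(1) and B\'ezout's theorem
yield
$$p\le ab\le d^2/4.\eqno(3.1.1)$$
But $d^2-3d+3-d^2/4=3(d-2)^2/4$.  So the bound holds.

Now suppose $P$ lies on a single component, of degree $a$.  Then
$3\le a\le d$.  If $p\le d$, then the bound holds because
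$(d-1)(d-3)\ge0$.  If $p>d$, then Proposition 2.4(3) applies.  Together
with the genus formula, it yields
$$p-1\le2\delta\le(a-1)(a-2)\le(d-1)(d-2).$$
So again the bound holds.
\end{proof}

\begin{proposition}
Let $(a_i,b_i)$ for $i=1,2,3$ be pairs of integers, distinct modulo $p$,
with $\min a_i=\min b_i=0$.  Assume that twice the area of the triangle
they span is a nonzero multiple of $p$.  Then the polynomial
$\sum x^{a_i}y^{b_i}$ defines a (reduced) curve with a mobile singularity.
\end{proposition}

\begin{proof}
The three vectors $v_i:=(1,a_i,b_i)\in k^3$ are dependent, but no two of
them are.  So they satisfy a relation $\sum c_iv_i=0$, unique up to a
scalar, and no $c_i$ vanishes.  Since the area is nonzero, we may rescale
$x$, $y$, and the polynomial, so that it becomes
$$f:=\sum c_ix^{a_i}y^{b_i}.$$

At a point with $xy\ne0$, the equations $f=xf_x=yf_y=0$ say that
$\sum c_ix^{a_i}y^{b_i}v_i=0$.  So they hold if and only if the three
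monomials take the same value.  This condition defines a finite set, which
contains $P:=(1,1)$.  Moreover, neither $x$ nor $y$ divides $f$.  Hence $f$
is reduced, and its curve is singular at $P$.

Since the $v_i$ are dependent, there are $\alpha,\beta,\gamma\in k$ with
$(\alpha,\beta)\ne0$ and $\alpha a_i+\beta b_i=\gamma$ for all $i$.  Set
$D:=\alpha x\partial_x+\beta y\partial_y$.  Then $Df=\gamma f$ and
$D(P)\ne0$.
\end{proof}

\begin{corollary}
$(1)$ If $p=d^2-3d+3$, then the curve $(1.2)$ has a mobile singularity.  If
$p=d^2-3d+1$, then the curve $(1.3)$ has one.  In both cases, $\nu(p)=d$.

$(2)$ For every $p$, we have
$$\sqrt{p-3/4}+3/2\le\nu(p)\le\sqrt p+2\sqrt[4]p+2.$$
Furthermore, mobile singularities occur in every degree $d\ge\nu(p)$.
\end{corollary}

\begin{proof}
To prove (1), set $z:=1$.  The exponents in (1.2) become $(d-1,1)$,
$(0,d-1)$, $(1,0)$.  Those in (1.3) become $(d-2,1)$, $(1,d-1)$, $(0,0)$.
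Twice the area is $d^2-3d+3$ in the first case, and $d^2-3d+1$ in the
second.  All the entries are less than $p$.  So Proposition 3.2 applies.
Now, $d\ge3$ in the first case, and $d\ge4$ in the second.  Hence
$p>(d-1)^2-3(d-1)+3$.  So $\nu(p)=d$ by Theorem 3.1.

In (2), the lower bound restates Theorem 3.1.  The last assertion follows
on adding lines that miss the singularity.  As to the upper bound, it holds
for $p=3,5,7$ by (1), and for $p=2$ because the cubic $y^2=x^3$ is
invariant under $\partial_y$.

Suppose $p\ge11$.  Set
$$n:=\lceil\sqrt p\,\rceil,\qquad u:=\lfloor\sqrt{n^2-p}\,\rfloor,
\qquad b:=n^2-p-u^2.$$
Then $0\le b\le2u$.  Also $n\ge4$, and so $n^2-p\le2n-2<(n-1)^2$; whence,
$u\le n-2$.  Consider the three pairs
$$(0,0),\qquad(1,\,n+u),\qquad(n-u,\,b).$$
Their first entries are distinct modulo $p$.  Twice the area is
$n^2-u^2-b$, which is $p$.  So Proposition 3.2 yields $\nu(p)\le n+u+1$.
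Finally, $n<\sqrt p+1$ and $u^2<2\sqrt p+1<4\sqrt p$.
\end{proof}

\section{Extremal curves}

\begin{lemma}
Let $C:F=0$ be a plane curve of degree $d\ge4$ prime to $p$, and $\tau$ the
sum of the dimensions of its Tjurina algebras.  Assume $\tau>d^2-4d+7$, or
else $d=4$ and $\tau=7$.  Then $F$ is killed by a nonzero derivation of
$k[x,y,z]$ whose coefficients are linear forms.
\end{lemma}

\begin{proof}
Over $\mathbb C$, the assertion follows from \cite{PW}, Thm.~3.2.  For a
version of that theorem in any characteristic, see \cite{EK}, Cor.~6.4.
Here is a direct proof of the case we need.

Let $\cJ$ be the ideal sheaf generated by $F_x,F_y,F_z$.  By Euler's
relation, its colength is $\tau$.  Form the exact sequence
$$0\to\cE\to\cO_{\IP^2}^3\to\cJ(d-1)\to0.$$
Then $\cE$ is locally free of rank $2$, with $c_1=1-d$ and
$c_2=(d-1)^2-\tau$.  Let $n$ be the least integer with
$H^0(\cE(n))\ne0$.  Then $n\ge0$, and it suffices to prove $n\le1$.

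The sequence yields
$$\chi(\cE(d-3))=3\binom{d-1}2-\binom{2d-2}2+\tau=\tau-\binom d2.$$
This number is at least $(d^2-7d+14)/2$, so positive.  Now,
$\cE^*=\cE(d-1)$.  So $H^2(\cE(d-3))$ is dual to $H^0(\cE(-1))$, which
vanishes.  Hence $n\le d-3$.  In particular, the assertion holds if $d=4$.

Since $n$ is minimal, a nonzero section of $\cE(n)$ has only finitely many
zeros.  So $c_2(\cE(n))\ge0$; that is,
$$\tau\le(d-1)^2-n(d-1-n).$$
If $2\le n\le d-3$, then the right side is at most $d^2-4d+7$, contrary to
hypothesis.
\end{proof}

\begin{lemma}
Assume $d\ge4$ and $p\ge d^2-4d+7$.  Take three monomials of degree $d$ in
$x,y,z$, and let $M$ be the matrix whose rows are their exponents.  Assume
$\det M$ is a nonzero multiple of $p$.  Then, up to a permutation of the
variables, either $p=d^2-3d+3$ and the monomials are those in $(1.2)$, or
$p=d^2-3d+1$ and they are those in $(1.3)$.
\end{lemma}

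\begin{proof}
Each row of $M=(m_{ij})$ has sum $d$.  So $|\det M|=dV$ where $V$ is twice
the area of the triangle obtained by deleting any one column.  Since $p>d$,
it divides $V$.

Let $h_j$ be the largest entry in the $j$th column.  A triangle inside a
rectangle has at most half its area.  So, for $i\ne j$,
$$h_ih_j\ge V\ge p>(d-2)^2.$$
Hence $h_i+h_j\ge2d-3>d$.  Therefore, no row contains the largest entries
of two columns.  Reorder the rows so that $m_{jj}=h_j$.  Set $s_j:=d-h_j$
and $s:=s_1+s_2+s_3$.  Then $s_i+s_j\le3$ for $i\ne j$; so $s\le4$.

The matrix $dI-M$ is singular, and its trace is $s$.  Hence
$$\det M=d(d^2-sd+t)\quad\text{where}\quad
t:=\sum_{i<j}(s_is_j-m_{ij}m_{ji}).$$
Since $0\le m_{ij}\le s_i$ for $i\ne j$, we have $0\le t\le s^2/3$.  In
particular, $V=d^2-sd+t$.

If $s=4$, then $V\le d^2-4d+5<p$, which is absurd.  If $s\le2$, or if $s=3$
and $t$ is $0$ or $2$, then $V$ is a product of two positive integers at
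most $d$; so $p\nmid V$, which is absurd too.  Thus $s=3$, and $t$ is $1$
or $3$.  Moreover, $V<2p$; so $V=p$.

Permute the variables so that $s_1\ge s_2\ge s_3$.  Since $t\ne0$, there
are two cases.

Suppose $(s_1,s_2,s_3)=(1,1,1)$.  Then each row has just one nonzero entry
off the diagonal, and it is $1$.  So at most one of the products
$m_{ij}m_{ji}$ is nonzero, and $t\ge2$.  Hence $t=3$, and all these
products vanish.  So the monomials are those in (1.2), after a permutation.

Suppose $(s_1,s_2,s_3)=(2,1,0)$.  Then $t=2-m_{12}m_{21}$.  Hence $t=1$ and
$m_{12}=m_{21}=1$.  So the monomials are those in (1.3).
\end{proof}

\begin{theorem}
Let $C\subset\IP^2$ be a curve of degree $d\ge4$ with a mobile singularity.
Assume $p>d^2-4d+7$, or else $d=4$ and $p=7$.  Then, in suitable
coordinates, either
\begin{align*}
p=d^2-3d+3&\quad\text{and}\quad C:x^{d-1}y+y^{d-1}z+z^{d-1}x=0,
\quad\text{or}\\
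p=d^2-3d+1&\quad\text{and}\quad C:x^{d-2}yz+xy^{d-1}+z^d=0.
\end{align*}
Moreover, $C$ is irreducible.
\end{theorem}

\begin{proof}
Note that $p>d$ and $p>d^2/4$.  So, by (3.1.1), the mobile singularity $P$
lies on a single component.  If that component had degree less than $d$,
then Theorem 3.1 would give $p\le d^2-5d+7$.  Thus $C$ is irreducible.

Say $C:F=0$.  By Proposition 2.4(2), we have $\tau\ge p$.  So Lemma 4.1
provides a linear derivation $A\ne0$ with $AF=0$.  Write $A=S+N$ according
to the Jordan decomposition of its action on linear forms.  On forms of
degree $d$, the derivations $S$ and $N$ commute, $S$ is semisimple, and $N$
is nilpotent.  Hence $SF=NF=0$.

Let's prove $N=0$.  If not, then we may assume $N=x\partial_y$ or
$N=x\partial_y+y\partial_z$.  In the first case, $F\in k[x,z]$ since
$d<p$; so $F$ is reducible.  In the second case, set $q:=y^2-2xz$.  Then
$$k[x,x^{-1},y,z]=k[x,x^{-1},y,q],$$
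and $N$ becomes $x\partial_y$ in the variables $x,y,q$.  In these
variables, $F$ has degree at most $2d$ in $y$, and $2d<2p$.  Hence
$$F=G_0+y^pG_1\quad\text{with}\quad G_0,G_1\in k[x,x^{-1},q].$$
Since $p$ is odd, $2y^pG_1=F(x,y,z)-F(x,-y,z)$.  In the variables $x,y,z$,
the right side has degree less than $p$ in $y$.  So $G_1=0$.  Therefore,
$F$ is $x^d$ times a polynomial in $q/x^2$.  So $C$ is a union of lines and
conics, a contradiction.

Thus we may assume
$A=\alpha x\partial_x+\beta y\partial_y+\gamma z\partial_z$.  Then the
exponent of every monomial in $F$ is orthogonal in $k^3$ to the nonzero
vector $(\alpha,\beta,\gamma)$.

Suppose these exponents are collinear in $\mathbb Z^3$.  Since $F$ is
irreducible, we may then assume $F=x^ay^{d-a}-z^d$.  So $P$ is a coordinate
point, and $C$ has a local equation there of the form $v^c-w^d$ with
$2\le c<d$.  Hence $v^{p-1}$ and $w^{p-1}$ vanish in the Tjurina algebra.
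But one of $v,w$ generates the maximal ideal of the quotient $k[x]/(x^p)$
of Proposition 2.4(2), a contradiction.

So $F$ has three monomials whose exponents are not collinear.  The
determinant of any such triple is a nonzero multiple of $p$.  Hence Lemma
4.2 applies to it.  If $F$ had a fourth monomial, then we could exchange it
for one of the three, and obtain a second such triple.  But, among the
triples permitted by Lemma 4.2 for a given $p$, no two have two monomials
in common.  Thus $F$ has exactly three terms.  Since the determinant is a
nonzero integer, we can make their coefficients $1$ by rescaling $x,y,z$.
\end{proof}

\section{Carnicer's bound}

\begin{subsct} \emph{Nondicritical points.}
Let $\cF$ be a foliation of a smooth surface, and $P$ a singular point.
Blow up $P$; then blow up a singular point of the induced foliation lying
over $P$; and so on.  Call $P$ \emph{nondicritical} if every exceptional
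curve obtained in this way is invariant.

For example, suppose that the linear part of $\cF$ at $P$ has eigenvalues
$\lambda,\mu$ linearly independent over $\IF_p$.  Then the first
exceptional curve is invariant.  It carries two singular points, with
eigenvalues $\lambda,\mu-\lambda$ and $\lambda-\mu,\mu$.  These pairs are
again independent.  So $P$ is nondicritical.
\end{subsct}

\begin{theorem}
Let $\cF$ be a foliation of $\IP^2$ of degree $m$, and $C$ an invariant
curve of degree $d$.  Assume that the singular points of $\cF$ on $C$ are
nondicritical, and that $p>d^2-3d+3$.  Then $d\le m+2$.
\end{theorem}

\begin{proof}
We may assume $d\ge3$; then $p>d$.  Repeatedly blow up a point at which the
reduced total transform of $C$ fails to have simple normal crossings.  The
process ends with a map $\pi\colon X\to\IP^2$ and a divisor $\Delta$ with
simple normal crossings.

Let's prove by induction that each center $Q$ is a singular point of the
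induced foliation, and so that each exceptional curve is invariant.  If $Q$
lies on no exceptional curve, apply Theorem 3.1.  Otherwise, $Q$ lies on an
exceptional curve $E$.  It also lies on the proper transform of $C$, since
the exceptional curves have simple normal crossings.  The intersection
number of $E$ with this transform is at most the multiplicity of some point
of $C$, so less than $p$.  Both curves are invariant.  Hence $Q$ is
singular by Proposition 2.4(1).

Thus $\Delta$ is invariant.  The rest of the argument is the usual one with
logarithmic forms; compare \cite{B} and \cite{BM}.  The foliation of $X$ is
given by a section $\omega$ of $\Omega^1_X(N)$ with isolated zeros, where
$\pi_*N$ has degree $m+2$.  Let $\Gamma$ be a component of $\Delta$, and
$h$ a local equation of $\Delta$.  Since $\Delta$ is invariant, $\omega/h$
has logarithmic poles.  Its residue along $\Gamma$ is nonzero, as $\omega$
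does not vanish along $\Gamma$.  These residues define a nonzero section of
$\cO_\Gamma(N-\Delta)$.  So $(N-\Delta)\cdot\Gamma\ge0$.

Now, $\pi^*C$ is a positive combination of the $\Gamma$.  Hence
$$0\le(N-\Delta)\cdot\pi^*C=(m+2-d)d.$$
Thus $d\le m+2$.
\end{proof}

\begin{proposition}
Assume $p=n^2-3n+3$ with $n\ge4$.  Then there is a foliation of $\IP^2$ of
degree $m=n+1$ with an invariant curve $C$ of degree $d=2n$ such that all
its singular points on $C$ are nondicritical.  In particular, $d>m+2$ and
$p=(d^2-6d+12)/4$.
\end{proposition}

\begin{proof}
Let $C_1:F_1=0$ be the curve (1.2) of degree $n$.  Set $\zeta:=1-n$.  Then
$\zeta^2+\zeta+1=0$ in $k$, and $\zeta\ne1$ as $p\ne3$.  The field
$$A_1:=x\partial_x+\zeta y\partial_y+\zeta^2z\partial_z$$
kills $F_1$.  Its zeros on $\IP^2$ are the three coordinate points.  They
are nondegenerate, and they are simple points of $C_1$.

Let $C_2:F_2=0$ and $A_2$ be the translates of $C_1$ and $A_1$ under a
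general automorphism of $\IP^2$.  Then $C_1$ and $C_2$ meet transversally
at simple points by \cite{K}, Cor.~11, p.~296, and neither $A_i$ vanishes
at these points.  Moreover, $A_2$ is transverse to $C_1$ at the zeros of
$A_1$, and vice versa.  Given $c\in k^*$, set
$$D:=F_2A_1+cF_1A_2\quad\text{and}\quad C:=C_1\cup C_2.$$
Then $D$ is tangent to $C$.  Its zeros on $C$ are the points of
$C_1\cap C_2$ and the zeros of the $A_i$.

At a point of $C_1\cap C_2$, take local equations of $C_1$ and $C_2$ as
coordinates.  Then the linear part of $D$ is diagonal, with eigenvalues
$\alpha$ and $c\beta$, where $\alpha,\beta$ are nonzero and independent of
$c$.

At a zero of $A_1$, take a local equation of $C_1$ as one coordinate.  Then
the linear part of $D$ is triangular, with eigenvalues $\alpha$ and
$\alpha'+c\beta$.  Here $\alpha,\alpha'$ are the eigenvalues of $F_2A_1$,
so are nonzero; and $\beta\ne0$ because $A_2$ is transverse to $C_1$.  At a
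zero of $A_2$, the same holds for $D/c$, with $1/c$ in place of $c$.

Hence, for all but finitely many $c$, the eigenvalues at each zero of $D$
on $C$ are linearly independent over $\IF_p$.  So these zeros are isolated,
and they are nondicritical by Subsection 5.1.  Any curve of zeros of $D$
would meet $C$; so there is none.  Thus $D$ defines a foliation of degree
$n+1$, as required.
\end{proof}

\end{document}
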